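\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{tm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rg}{\mathrm{rg}}
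\newcommand{\inZF}{\textup{(}$\ZF$\textup{)} }
\newcommand{\inZFC}{\textup{(}$\ZFC$\textup{)} }
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\wfp}{wfp}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{Sharps under ZF and constructibility of\\
cofinal embeddings between ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work in ZF. Consider limit ordinals $\eps\leq\delta$ and a non-trivial,
$\in$-cofinal, $\Sigma_1$-elementary $j:V_\eps\to V_\delta$. Schlutzenberg
proved that $j\notin L(V_\delta)$ when $\cof(\delta)>\om$ and $\eps=\delta$,
and left the case $\eps<\delta$ open. We show that if $\cof(\delta)>\om$ then,
whatever $\eps$ is, $j$ lies in no set-generic extension of $L(V_\delta)$,
and that if $\eps<\delta$ then $V_\delta^\#$ exists. Under ZFC we determine
exactly when $L(V_\delta)$ contains such an embedding. We also prove in ZF that
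if $j:V_\delta\to V_\delta$ is $\Sigma_2$-definable from parameters over the
least admissible set above $V_\delta$, then its critical sequence is cofinal in
$\delta$. The main tool is an ultraproduct of models of varying heights,
which satisfies {\L}o\'s' theorem without any form of choice.
\end{abstract}

\section{Introduction}

Under $\ZFC$, Kunen's theorem \cite{kunen} leaves little room for a non-trivial
elementary $j:V_\delta\to V_\delta$ with $\delta$ a limit: $\delta$ has to be the
supremum $\kappa_\om(j)$ of the critical sequence, and so
$\cof(\delta)=\om$. Without $\AC$, one can recover restrictions on $j$ by
asking that it be definable. Suzuki \cite{suzuki} showed in $\ZF$ that no
non-trivial elementary $j:V\to V$ is definable from parameters, and the
analogue for limit ranks is proved in \cite{periodicity}. For constructible
embeddings, the main result is the following \cite[Theorem 6.9]{extenders};
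Goldberg had earlier obtained it for inaccessible $\delta$.

\begin{fact}[Schlutzenberg]\label{fact:schlutzenberg}
\inZF If $V=L(V_\delta)$ and $\cof(\delta)>\om$, then the identity is the only
$\Sigma_1$-elementary map $V_\delta\to V_\delta$.
\end{fact}

Throughout, an \emph{embedding} $j:V_\eps\to V_\delta$ is a non-trivial,
$\in$-cofinal, $\Sigma_1$-elementary map, where $\eps\leq\delta$ are limit
ordinals. The second part of \cite[Theorem 6.9]{extenders} describes what an
embedding in $L(V_\delta)$ with $\eps<\delta$ and $\cof(\delta)>\om$ would
have to look like, and it is left open there whether one can exist. We show
that it cannot. Moreover, neither set forcing nor a predicate of the form
$j^+(B)=\bigcup_{\alpha<\eps}j(B\cap V_\alpha)$ helps to construct $j$.

\begin{tm*}[\ref{tm:main}]
Assume $\ZF$. Let $j:V_\eps\to V_\delta$ be an embedding, where
$\eps\leq\delta$ and $\cof(\delta)>\om$. Then $j\notin L(V_\delta)$. In fact,
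for every $B\sub V_\eps$, arbitrarily large regular cardinals of
$L(V_\delta,j^+(B))$ are singular in $L(V_\delta,B,j)$, and $j$ belongs to no
set-generic extension of $L(V_\delta,j^+(B))$.
\end{tm*}

In the case that was open, the reason is that a sharp exists.

\begin{tm*}[\ref{tm:sharp}]
Assume $\ZF$. Let $j:V_\eps\to V_\delta$ be an embedding with
$\cof(\delta)>\om$. If $\eps<\delta$, or if $j$ is not fully elementary, then
$V_\delta^\#$ exists.
\end{tm*}

With $\AC$ one could simply take the ultrapower of $V$ by the extender of $j$.
The difficulty in $\ZF$ is {\L}o\'s' theorem. In \cite{extenders} it is proved
for the ultrapower of $L(V_\eps)$ under a continuity assumption on $j$, called
stability. When $\eps=\delta$, stability can be arranged by passing to an
iterate of $j$, but when $\eps<\delta$ this is not available. We make use of
instability instead. It provides a least unbounded function $h$, and we form the
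ultraproduct of models built over the ranks $V_{h(u)}$. The minimality of $h$
yields both {\L}o\'s' theorem and the fact that $u\mapsto V_{h(u)}$ represents
$V_\delta$. Each $V_{h(u)}$ has a sharp, and therefore so does $V_\delta$.

Under $\AC$ we can say exactly when constructible embeddings exist. We also
find that the cofinality hypothesis of the first theorem is necessary at every
pair $(\eps,\delta)$ which carries an embedding.

\begin{tm*}[\ref{tm:AC}]
Assume $\ZFC$ and that there is an embedding $V_\eps\to V_\delta$. Then:
\begin{enumerate}
\item $L(V_\delta)$ contains an embedding $V_\eps\to V_\delta$ iff
$L(V_\delta)\sats\AC+\text{``}\cof(\delta)=\om\text{''}$.
\item There are an embedding $k:V_\eps\to V_\delta$ and $B\sub V_\eps$ with
$k\in L(V_\delta,k^+(B))$ iff $\cof(\delta)=\om$.
\end{enumerate}
\end{tm*}

For $\eps=\delta$, the statement one would most like is Kunen's full conclusion
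in $\ZF$: that $j\in L(V_\delta)$ implies $\delta=\kappa_\om(j)$. This is asked
in \cite[Remark 7.14]{extenders}, and we do not settle it in general. We do
prove it at the level of complexity where constructible embeddings first
appear. Let $\theta$ be least with $L_\theta(V_\delta)$ admissible. By
\cite[Theorems 7.6, 7.8]{extenders}, an embedding $V_\delta\to V_\delta$ is
never $\Sigma_1$ or $\Pi_1$ over $L_\theta(V_\delta)$, but can be
$\Sigma_1\wedge\Pi_1$.

\begin{tm*}[\ref{tm:Sigma_2}]
Assume $\ZF$. If an embedding $j:V_\delta\to V_\delta$ is $\Sigma_2$-definable
from parameters over $L_\theta(V_\delta)$, then $\delta=\kappa_\om(j)$.
\end{tm*}

\subsection{Background and terminology}\label{subsec:background}

Let $j:V_\eps\to V_\delta$ be an embedding. For $\alpha<\eps$ we have
$j(V_\alpha)=V_{j(\alpha)}$, and $j\rest V_\alpha:V_\alpha\to V_{j(\alpha)}$ is
fully elementary. The set $j``\eps$ is cofinal in $\delta$, so
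$\cof(\eps)=\cof(\delta)$. The critical point $\crit(j)$ exists and is above
$\om$. Hence $j^+$ commutes with countable unions and intersections. When
$\eps=\delta$ we put $\kappa_0=\crit(j)$, $\kappa_{n+1}=j(\kappa_n)$ and
$\kappa_\om(j)=\sup_n\kappa_n$.

Classes are definable from parameters, and an \emph{inner model} is a
transitive proper class satisfying $\ZF$. The wellfounded part $\wfp(U)$ of a
model $U$ is identified with its transitive collapse. We write $\OD_p$ for the
class of sets ordinal definable from $p$; it carries a wellorder definable from
$p$. We write $\Theta(X)$ for the least non-zero ordinal which is not a
surjective image of $X$. If $\mu\geq\Theta(X)$ is regular, then every partial map
from $X$ to $\mu$ is bounded. The length of a prewellorder $R$ is $\lh(R)$.

For transitive $X$, $L(X)$ is the least inner model with $X$ as an element.
Given subsets $\vec A=(A^1,\ldots,A^n)$ of $V_\alpha$, let
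$X=V_\alpha\cup\{V_\alpha,A^1,\ldots,A^n\}$, and write $L(V_\alpha,\vec A)$ for
$L(X)$ and $(V_\alpha,\vec A)^\#$ for $X^\#$. There is a \emph{canonical
surjection}
\[ \Phi:\OR\times V_\alpha^{<\om}\to L(V_\alpha,\vec A), \]
uniformly definable in this model from $V_\alpha$ and $\vec A$. The model has a
proper class of regular cardinals, because collapsing $V_\alpha$ to $\om$ forces
$\AC$ over it. For infinite $\alpha$, we tacitly code finite tuples from
$V_\alpha^{<\om}$ by single elements of $V_\alpha^{<\om}$, in a definable way.

We use the standard theory of sharps, due to Silver and Kunen; see
\cite{kanamori}, and \cite[\S2]{lambda_plus_2} for the setting of $\ZF$.

\begin{fact}\label{fact:sharps}
\inZF Let $X$ be transitive.
\begin{enumerate}
\item\label{item:kunen} $X^\#$ exists iff there is a non-trivial elementary
$L(X)\to L(X)$ which fixes $X\cup\{X\}$ pointwise.
\item\label{item:indisc} If $X^\#$ exists, then there is a club class of
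indiscernibles for $L(X)$ with respect to parameters in $X\cup\{X\}$, definable
from $X$, and each of these is regular in $L(X)$.
\item\label{item:absolute} An inner model $M$ with $X\in M$ satisfies ``$X^\#$
exists'' iff $X^\#$ exists and belongs to $M$.
\end{enumerate}
\end{fact}

With the usual coding, $V_\alpha^\#\in V_{\alpha+10}$ for infinite $\alpha$, and
$(V_\alpha,\vec A)^\#\sub V_\alpha$ for limit $\alpha$.

\section{Ultraproducts by extenders under $\ZF$}\label{sec:ultraproducts}

Fix an embedding $j:V_\eps\to V_\delta$ for this section. The first notion below
is modelled on Martin's characterization of $I_2$ \cite{martin}, and the second
on \cite[Definition 6.3]{extenders}.

\begin{dfn}
We call $j$ \emph{wellfounded} iff $j^+(R)$ is a prewellorder for every
prewellorder $R\sub V_\eps$. We call $j$ \emph{stable} iff for all $D\in V_\eps$
and $g:D\to\eps$,
\[ j(D)=\bigcup_{\alpha<\eps}j(\{u\in D\mid g(u)<\alpha\}). \]
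\end{dfn}

Both properties pass down to any inner model which contains $V_\delta$ and $j$.

\begin{lem}\label{lem:cof}
\inZF If $\cof(\delta)=\om$ then $j$ is stable. If $\cof(\delta)>\om$ then $j$
is wellfounded.
\end{lem}
\begin{proof}
The first statement holds because $j$ commutes with countable unions of subsets
of $D$. For the second, let $R\sub V_\eps$ be a prewellorder. The restriction of
$j^+(R)$ to $V_{j(\alpha)}$ is $j(R\cap(V_\alpha\times V_\alpha))$. This is a
prewellorder, since $V_\delta$ contains all subsets of its field. So $j^+(R)$ is
a total preorder. Suppose that a non-empty subset $I$ of its field has no
minimal element. Let $\alpha_0$ be least with
$I\cap V_{j(\alpha_0)}\neq\emptyset$, and let $\alpha_{n+1}$ be least such that
some element of $I\cap V_{j(\alpha_{n+1})}$ is strictly below all of
$I\cap V_{j(\alpha_n)}$. Then $\alpha=\sup_n\alpha_n<\eps$, and
$\bigcup_n I\cap V_{j(\alpha_n)}$ is a subset of $V_{j(\alpha)}$ without a
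minimal element, a contradiction.
\end{proof}

A \emph{seed} is a pair $(E,b)$ with $E\in V_\eps$ and $b\in j(E)$. Given seeds
$(E_1,b_1),\ldots,(E_n,b_n)$, we attach to them variables $v_1,\ldots,v_n$, and
say that a property $P(\vec v)$ holds \emph{almost everywhere} (a.e.) iff
\[ (b_1,\ldots,b_n)\in j(\{\vec v\in E_1\times\cdots\times E_n\mid P(\vec v)\}). \]
This notion commutes with the propositional connectives, and is unaffected by
adding further seeds. Finitely many seeds can be merged into the single seed
$(\prod_l E_l,\vec b)$, whose variable is a.e.\ equal to $\vec v$. Since $j$
commutes with projections, we have the following rule:
\begin{itemize}
\item[$(*)$] Suppose $E\in V_\eps$ and a.e.\ there is $w\in E$ with
$P(\vec v,w)$. Then there is $c\in j(E)$ such that, after adding the seed $(E,c)$
with variable $w$, we have $P(\vec v,w)$ a.e.
\end{itemize}

\begin{dfn}
A \emph{height function} is a function $h:D\to[\om,\eps]$ together with a seed
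$(D,a)$, whose variable is always written $u$. It is \emph{unbounded} iff for
each $\alpha<\eps$ we have $h(u)>\alpha$ a.e. It is \emph{tight} iff for every
seed $(E,b)$ and every $g:D\times E\to\OR$ with $g(u,v)<h(u)$ a.e., there is
$\alpha<\eps$ with $g(u,v)<\alpha$ a.e.
\end{dfn}

A constant height function with value below $\eps$ is tight. The one with value
$\eps$ is unbounded, and it is tight if $j$ is stable. The next lemma supplies a
replacement when $j$ is not stable. It is an analogue for extenders of the least
functions used with weakly normal ultrafilters, as in \cite{ketonen}.

\begin{lem}\label{lem:least_function}
\inZF If $j$ is not stable, then there is a tight unbounded height function
whose values are all limit ordinals below $\eps$.
\end{lem}
\begin{proof}
Fix $D_0\in V_\eps$, $g_0:D_0\to\eps$ and $b_0\in j(D_0)$ such that
$b_0\notin j(\{t\mid g_0(t)<\alpha\})$ for all $\alpha<\eps$. Then $\rg(g_0)$ is
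cofinal in $\eps$. On $D=\{0,1\}\times D_0$ define
\[ h(0,t)=g_0(t),\qquad h(1,t)=\sup(\rg(g_0)\cap g_0(t)). \]
Then $C=\rg(h)$ is closed and unbounded in $\eps$, and $0\in C$. Let $R$ be the
prewellorder of $D$ induced by $h$. In the prewellorder $j(R)$, the point
$(0,b_0)$ is strictly above every element of $j``D$. Let $a$ be $j(R)$-minimal
with this property. With the seed $(D,a)$, we have $h(u)>\alpha$ a.e., for each
$\alpha<\eps$.

For tightness, suppose $g(u,v)<h(u)$ a.e. As $C$ is closed and contains $0$, the
rule $(*)$ gives a seed $(D,c)$, with variable $w$, such that
\[ h(w)=\max\big(C\cap(g(u,v)+1)\big)\quad\text{a.e.} \]
Then $h(w)<h(u)$ a.e., so $c$ is strictly below $a$ in $j(R)$. By the minimality
of $a$, there is $w_0\in D$ with $(c,j(w_0))\in j(R)$, which means that
$h(w)\leq h(w_0)$ a.e. Let $\alpha$ be the next element of $C$ above $h(w_0)$.
Then $g(u,v)<\alpha$ a.e.

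Finally, $h(u)$ is a.e.\ a limit ordinal. Otherwise tightness, applied to
$h(u)-1$, would contradict unboundedness. So we may shrink $D$ to the set of
those $u$ for which $h(u)$ is a limit.
\end{proof}

\begin{dfn}[Ultraproduct]\label{dfn:ultraproduct}
Let $h$ be a height function with seed $(D,a)$. Let
$\langle\vec A_u\rangle_{u\in D}$ be a family of tuples of a fixed finite length,
where $\vec A_u$ consists of subsets of $V_{h(u)}$. Put
\[ W_u=L(V_{h(u)},\vec A_u),\qquad p=(j,a,h,\langle\vec A_u\rangle_{u\in D}). \]
A \emph{representative} is a pair $(b,f)$ such that, for some seed $(E,b)$, $f$ is
a function on $D\times E$, $f\in\OD_p$, and $f(u,v)\in W_u$ for all $u,v$. We
identify $(b,f)$ with $(b',f')$ iff $f(u,v)=f'(u,v')$ a.e., and define
membership in the same way. The resulting structure $U$, formed with Scott's
trick, is the \emph{ultraproduct} of the models $W_u$. We write $[b,f]$ for its
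elements, and $[u\mapsto f(u)]$ when $f$ depends on $u$ alone.

If $D=\{0\}$, there is a single model $W=L(V_\beta,\vec A)$, and we call $U$ the
\emph{ultrapower} of $W$.
\end{dfn}

In the next proof, the device of obtaining witnesses by enlarging the seed is
taken from \cite[\S\S4--6]{extenders}. The requirement $f\in\OD_p$ serves as a
substitute for Dependent Choice.

\begin{lem}\label{lem:ultraproduct}
\inZF In the situation of Definition \ref{dfn:ultraproduct}, suppose $h$ is
tight.
\begin{enumerate}
\item\label{item:los} For each formula $\varphi$, we have
$U\sats\varphi([b_1,f_1],\ldots,[b_n,f_n])$ iff
\[ W_u\sats\varphi(f_1(u,v_1),\ldots,f_n(u,v_n))\quad\text{a.e.} \]
\item\label{item:wfd} If $j$ is wellfounded, then $U$ is (isomorphic to) an inner
model.
\item\label{item:rank} Suppose either $h$ is unbounded and $\eta=\delta$, or $h$
is constant with value $\beta<\eps$ and $\eta=j(\beta)$. Then
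$[u\mapsto V_{h(u)}]=V_\eta\in\wfp(U)$. If $B\sub V_\eps$ and
$A^l_u=B\cap V_{h(u)}$ for all $u$, then $[u\mapsto A^l_u]=j^+(B)\cap V_\eta$.
\item\label{item:ultrapower} If $U$ is the ultrapower of $W=L(V_\beta,\vec A)$,
then there is an elementary $i:W\to U$, definable from $p$, which extends
$j\rest V_\beta$ and sends $V_\beta$ to $V_\eta$ and each $A^l$ to $j^+(A^l)$. If
$U$ is wellfounded, then $i$ moves $\crit(j)$, and $i(\mu)=\sup i``\mu$ for every
regular $\mu\geq\Theta(V_\eps)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:los}: We argue by induction on $\varphi$. The only step needing
attention is to find a witness in $U$, given that
$W_u\sats\exists y\,\varphi(y,\vec f(u,\vec v))$ a.e. Let $\Phi_u$ be the
canonical surjection for $W_u$. Call $z\in V_{h(u)}^{<\om}$ \emph{good} for
$(u,\vec v)$ iff $W_u\sats\varphi(\Phi_u(\xi,z),\vec f(u,\vec v))$ for some
$\xi$. Let $g(u,\vec v)$ be the least $\gamma<h(u)$ such that
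$V_{\gamma+1}^{<\om}$ has a good element, or $0$ if there is none. By tightness
there is $\alpha<\eps$ such that a.e.\ some $z\in V_\alpha^{<\om}$ is good. By
$(*)$ we can add a seed $(V_\alpha^{<\om},c)$ whose variable $z$ is a.e.\ good.
For good $z$ put $f(u,(\vec v,z))=\Phi_u(\xi,z)$, where $\xi$ is least as above,
and give $f$ the value $\emptyset$ elsewhere. Then $f\in\OD_p$, and
$[(\vec b,c),f]$ is a witness by induction.

Part \ref{item:wfd}: By part \ref{item:los}, $U\sats\ZF$. Constant functions
embed $\OR$ into $\OR^U$. If $[b',f']\in^U[b,f]$, we may replace by $\emptyset$
the values of $f'$ outside $\bigcup\rg(f)$, so $U$ is set-like. As $U$ has a rank
function, it remains to see that $\OR^U$ is wellfounded.

Suppose $I$ is a non-empty set of ordinal-valued representatives with no least
element. For fixed $f$, the representatives $(b,f)$ are prewellordered, because
they are compared by the $j$-image of the prewellorder which $f$ induces on its
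domain. Let $f_0$ be the $\OD_p$-least function occurring in $I$. Given $f_n$,
let $f_{n+1}$ be the $\OD_p$-least $f$ such that some $(b',f)\in I$ is strictly
below every $(b,f_n)\in I$. Let $R\sub V_\eps$ be the prewellorder induced by
$(n,u,v)\mapsto f_n(u,v)$. We have
\[ [b,f_n]\leq[b',f_m]\iff((n,a,b),(m,a,b'))\in j^+(R). \]
So $\{(n,a,b)\mid(b,f_n)\in I\}$ has no $j^+(R)$-minimal element, although $j$ is
wellfounded.

Part \ref{item:rank}: Consider the ordinals $\gamma<\eps$ with $\gamma\leq h(u)$
a.e. The union of the corresponding sets $V_{j(\gamma)}$ is $V_\eta$. For such
$\gamma$, define $e_\gamma$ on $D\times V_\gamma$ by $e_\gamma(u,v)=v$ if
$\gamma\leq h(u)$, and $e_\gamma(u,v)=\emptyset$ otherwise. For
$x\in V_{j(\gamma)}$ put $\hat x=[x,e_\gamma]$. This does not depend on $\gamma$,
and $x\mapsto\hat x$ is an $\in$-isomorphism of $V_\eta$ with a set of
$U$-elements of $[u\mapsto V_{h(u)}]$.

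Conversely, let $[b,f]\in^U[u\mapsto V_{h(u)}]$. There is $\gamma$ as above with
$f(u,v)\in V_\gamma$ a.e.: use tightness if $h$ is unbounded, and take
$\gamma=\beta$ in the other case. The restriction $f'$ of $f$ to the arguments
with value in $V_\gamma$ belongs to $V_\eps$, and $[b,f]=\hat x$ for
$x=j(f')(a,b)$. Since $[u\mapsto V_{h(u)}]$ is transitive in $U$, it collapses to
$V_\eta$, and $\hat x$ collapses to $x$. Lastly, for $x\in V_{j(\gamma)}$, we have
$\hat x\in^U[u\mapsto B\cap V_{h(u)}]$ iff $x\in j(B\cap V_\gamma)$.

Part \ref{item:ultrapower}: We omit the variable $u$. Let $y=\Phi(\xi,z)\in W$,
and take $\gamma<\eps$ with $\gamma\leq\beta$ and $z\in V_\gamma^{<\om}$. For the
seed $(V_\gamma^{<\om},j(z))$ we have $v=z$ a.e., so $v\mapsto\Phi(\xi,v)$ gives a
representative which is a.e.\ equal to $y$. Let $i(y)$ be its class. Then $i$ is
elementary by part \ref{item:los}, and has the stated values by part
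\ref{item:rank} and its proof.

Let $\kappa=\crit(j)$. The elements $[\xi,\mathrm{id}\rest\kappa]$, for
$\xi<j(\kappa)$, form an increasing sequence below $i(\kappa)$, so
$i(\kappa)\geq j(\kappa)$. If $\mu\geq\Theta(V_\eps)$ is regular, then
$\rg(f)\cap\mu$ is bounded in $\mu$ for every representative $(b,f)$, so $i$ is
continuous at $\mu$.
\end{proof}

\section{Cofinal embeddings and sharps}\label{sec:sharps}

We start with a variant of the familiar arguments against definable embeddings;
compare \cite{suzuki} and \cite{generalizations}.

\begin{lem}\label{lem:regulars}
\inZF Let $M\sub W$ be inner models, where $W$ has a proper class of regular
cardinals. Let $i:W\to M$ be elementary and move some ordinal. Suppose that for
all sufficiently large $W$-regular $\mu$, we have $i\rest\mu\in W$ and
$i(\mu)=\sup i``\mu$. Then arbitrarily large regular cardinals of $M$ are
singular in $W$. In particular, $M\neq W$.
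\end{lem}
\begin{proof}
Otherwise there is a $W$-regular $\nu$ such that $M$ and $W$ have the same regular
cardinals $\mu\geq\nu$, and the hypothesis applies to all of these. For such
$\mu$, the ordinal $i(\mu)$ is regular in $M$, hence in $W$. Since
$i\rest\mu\in W$ is cofinal in it, $i(\mu)=\mu$. But if $i(\gamma)>\gamma$, then
$i$ sends the $\gamma$th regular cardinal above $\nu$ to the $i(\gamma)$th, a
contradiction.
\end{proof}

That rank-to-rank embeddings yield sharps for sets of smaller rank is due to
Goldberg and Schlutzenberg; see \cite{even} and \cite{lambda_plus_2}. We prove
the version needed here.

\begin{lem}\label{lem:closed}
\inZF If there is a wellfounded embedding $j:V_\eps\to V_\delta$, then every
transitive $X\in V_\delta$ has a sharp.
\end{lem}
\begin{proof}
By Fact \ref{fact:sharps}(\ref{item:kunen}), it is enough to treat the sets
$V_\alpha$ with $\om\leq\alpha<\delta$. Suppose $\alpha$ is the least
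counterexample.

We first check that $\alpha<\eps$ and $j(\alpha)=\alpha$. Take $\beta<\eps$ with
$j(\beta)>\alpha+10$. Lemma \ref{lem:ultraproduct} gives an elementary map
$L(V_\beta)\to L(V_{j(\beta)})$ which extends $j\rest V_\beta$ and sends $\beta$
to $j(\beta)$. By Fact \ref{fact:sharps}(\ref{item:absolute}), $\alpha$ is the
least counterexample in the sense of $L(V_{j(\beta)})$. So $\alpha=j(\alpha')$,
where $\alpha'+10<\beta$ and $\alpha'$ is a counterexample in $L(V_\beta)$, hence
in $V$. Thus $\alpha\leq\alpha'\leq j(\alpha')=\alpha$.

Now let $W=L(V_{\alpha+20})$. As $j(\alpha)=\alpha$, Lemma \ref{lem:ultraproduct}
gives an elementary $i:W\to W$ which extends $j\rest V_{\alpha+20}$ and moves an
ordinal. It restricts to an elementary map $L(V_\alpha)\to L(V_\alpha)$ which
fixes $V_\alpha$ and $D=V_\alpha^{<\om}$. Put
\[ H=\{i(f)(z)\mid f\in L(V_\alpha)\text{ is a function on }D\text{ and }z\in D\}. \]
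Then $V_\alpha\cup\{V_\alpha\}\cup i``\OR\sub H$.

We claim that $H\preccurlyeq L(V_\alpha)$. Suppose $L(V_\alpha)$ satisfies
$\varphi(\Phi(\xi,z'),i(f)(z))$, where $\Phi$ is its canonical surjection. In
$L(V_\alpha)$ define $g(w,w')=\Phi(\zeta,w')$ for the least $\zeta$ such that
$\varphi(\Phi(\zeta,w'),f(w))$, and $g(w,w')=\emptyset$ if there is none. Then
$i(g)(z,z')\in H$ is a witness to $\exists y\,\varphi(y,i(f)(z))$, as required.

The transitive collapse of $H$ is therefore $L(V_\alpha)$, and the uncollapse map
fixes $V_\alpha\cup\{V_\alpha\}$ pointwise. As $V_\alpha^\#$ does not exist, this
map is the identity, so $H=L(V_\alpha)$. Hence for each ordinal $\gamma>0$,
\begin{equation}\label{eqn:generated}
i(\gamma)=\{i(f)(z)\mid f\in L(V_\alpha),\ f:D\to\gamma,\ z\in D\}.
\end{equation}
It follows that $i$ is continuous at every $W$-regular $\mu\geq\Theta(D)^W$. Also,
$k=j\rest\pow(D\times D)$ belongs to $W$, and
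\[ i(f)(z)\leq i(g)(z')\iff(z,z')\in k(\{(w,w')\mid f(w)\leq g(w')\}). \]
By (\ref{eqn:generated}), $i(\gamma)$ is the length of a prewellorder which $W$
defines uniformly from $k$ and $\gamma$. So $i\rest\mu\in W$ for all $\mu$. This
contradicts Lemma \ref{lem:regulars}.
\end{proof}

By Lemma \ref{lem:cof}, the next theorem applies whenever $\cof(\delta)>\om$.

\begin{tm}\label{tm:sharp}
\inZF Let $j:V_\eps\to V_\delta$ be a wellfounded embedding. Suppose that
$\eps<\delta$ or that $j$ is not stable; the latter holds in particular if $j$ is
not fully elementary. Then $(V_\delta,j^+(B))^\#$ exists for every $B\sub V_\eps$.
In particular, $V_\delta^\#$ exists.
\end{tm}
\begin{proof}
If $j$ is stable, then Lemma \ref{lem:ultraproduct}(\ref{item:ultrapower})
applies to $L(V_\eps)$ and shows that $j$ is fully elementary. In that case
$\eps<\delta$ by hypothesis, and we let $h$ be constant with value $\eps$. If $j$
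is not stable, we take $h$ from Lemma \ref{lem:least_function}. Either way, $h$
is tight and unbounded, and its values are limit ordinals below $\delta$.

Write $B_u=B\cap V_{h(u)}$. By Lemma \ref{lem:closed}, we can define
\[ W_u=L\big(V_{h(u)},\,B_u,\,(V_{h(u)},B_u)^\#\big). \]
Each $W_u$ satisfies ``$(V_{h(u)},B_u)^\#$ exists''. By Lemma
\ref{lem:ultraproduct}, the ultraproduct of these models is an inner model which
contains $V_\delta$ and $j^+(B)$ and satisfies ``$(V_\delta,j^+(B))^\#$ exists''.
Now apply Fact \ref{fact:sharps}(\ref{item:absolute}).
\end{proof}

The hypothesis ``$\eps<\delta$ or $j$ is not stable'' cannot be weakened.

\begin{tm}\label{tm:no_sharp}
\inZF Let $j:V_\delta\to V_\delta$ be a stable wellfounded embedding. Then
$L(V_\delta,j)\sats$``$(V_\delta,j^+(j))^\#$ does not exist''.
\end{tm}
\begin{proof}
Work in $L(V_\delta,j)$. Lemma \ref{lem:ultraproduct} gives an elementary
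$i:V\to L(V_\delta,j^+(j))$, definable from $j$, with $i(j)=j^+(j)$. Suppose the
sharp exists. Let $\gamma_0<\gamma_1$ be the first two of its indiscernibles
which have cofinality $\om$ and are closed under $i$. Both are fixed by $i$.
Since $\gamma_0$ is definable in $V$ from $j$, it is definable in
$L(V_\delta,j^+(j))$ from $j^+(j)$. So $\gamma_0$ and $\gamma_1$ are discernible
there, a contradiction.
\end{proof}

\begin{ques}
If $j:V_\delta\to V_\delta$ is a stable embedding and $\cof(\delta)>\om$, must
$V_\delta^\#$ itself exist? For comparison, $I_0$ at $\lambda$, if consistent,
does not imply that $V_{\lambda+1}^\#$ exists \cite{lambda_plus_2}.
\end{ques}

\section{$L(V_\delta)$ and wellfounded embeddings}\label{sec:main}

We can now prove the main theorem. The second case of the proof refines the
argument for Fact \ref{fact:schlutzenberg}, while the first rests on Theorem
\ref{tm:sharp}.

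\begin{tm}\label{tm:main}
\inZF Let $j:V_\eps\to V_\delta$ be an embedding. Suppose that $\cof(\delta)>\om$,
or just that $j$ is wellfounded. Let $B\sub V_\eps$ and $M=L(V_\delta,j^+(B))$.
Then:
\begin{enumerate}
\item\label{item:singular} Arbitrarily large regular cardinals of $M$ are
singular in $L(V_\delta,B,j)$.
\item\label{item:generic} $j$ belongs to no set-generic extension of $M$. In
particular, $j\notin L(V_\delta)$.
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{item:singular}: Since $j$ remains wellfounded in $L(V_\delta,B,j)$, we
may assume that this model is $V$.

Suppose first that $\eps<\delta$ or $j$ is not stable. Then
$(V_\delta,j^+(B))^\#$ exists by Theorem \ref{tm:sharp}. Its indiscernibles of
cofinality $\om$ are regular in $M$ and singular in $V$.

Suppose instead that $\eps=\delta$ and $j$ is stable. Then Lemma
\ref{lem:ultraproduct} applies to the ultrapower of $V$. It gives an elementary
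\[ i:V\to U=L(V_\delta,j^+(B),j^+(j)), \]
which moves an ordinal and is continuous at all sufficiently large regular
cardinals. By Lemma \ref{lem:regulars}, arbitrarily large regular cardinals of
$U$ are singular in $V$. As $M\sub U$, they are regular in $M$.

Part \ref{item:generic}: Suppose $j\in M[G]$, where $G$ is generic for
$\mathbb{P}\in M$. (We allow $G$ to exist only in a generic extension of $V$.)
Then $B=\{x\in V_\eps\mid j(x)\in j^+(B)\}\in M[G]$, so
$L(V_\delta,B,j)\sub M[G]$. Let $\mu\geq\Theta(\mathbb{P})^M$ be regular in $M$.
Given a name for a function from some $\gamma<\mu$ into $\mu$, the possible
values at each argument form a bounded subset of $\mu$. By regularity in $M$,
there is a common bound. So $\mu$ is regular in $M[G]$, which contradicts part
\ref{item:singular}.
\end{proof}

Applying the theorem inside $L(V_\delta,j)$ gives the following, which also
restricts the possibilities in the last question of
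\cite[Remark 7.14]{extenders}.

\begin{cor}\label{cor:cof}
\inZF If an embedding $j:V_\eps\to V_\delta$ belongs to $L(V_\delta)$, or to a
set-generic extension of it, then
$L(V_\delta,j)\sats\text{``}\cof(\delta)=\om\text{''}$.
\end{cor}

\section{Countable cofinality under $\AC$}\label{sec:AC}

To construct embeddings we search for them with a tree, as in
\cite[Theorem 7.8]{extenders}.

\begin{lem}\label{lem:tree}
\inZF Let $j:V_\eps\to V_\delta$ be an embedding and $B\sub V_\eps$. Let $M$ be
an inner model of $\AC+\text{``}\cof(\delta)=\om\text{''}$ which contains
$V_\delta$, $B$ and $j^+(B)$. Then $M$ contains an embedding
$k:V_\eps\to V_\delta$ with $k^+(B)=j^+(B)$.
\end{lem}
\begin{proof}
We have $\cof(\eps)=\om$, and if $\eps<\delta$ then a witness lies in $V_\delta$.
So $M$ contains sequences $\langle\eps_n\rangle_{n<\om}$ and
$\langle\delta_n\rangle_{n<\om}$ cofinal in $\eps$ and $\delta$. Let $T\in M$ be
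the tree of finite chains $k_0\sub\cdots\sub k_m$ in which each $k_n$ is a
non-trivial elementary map $V_{\alpha_n+1}\to V_{\beta_n+1}$ with
\[ \eps_n\leq\alpha_n<\eps,\qquad\delta_n\leq\beta_n<\delta,\qquad
k_n(B\cap V_{\alpha_n})=j^+(B)\cap V_{\beta_n}. \]
Suitable restrictions of $j$ form an infinite branch. So $T$ has no rank function
in $M$, and by $\AC$ it has an infinite branch in $M$. Let $k$ be the union along
that branch. Then $k$ is $\Sigma_0$-elementary and $k^+(B)=j^+(B)$. Since
$k(V_{\alpha_n})=V_{\beta_n}$, the map $k$ is $\in$-cofinal, and hence
$\Sigma_1$-elementary.
\end{proof}

\begin{tm}\label{tm:AC}
\inZFC Suppose there is an embedding $V_\eps\to V_\delta$. Then:
\begin{enumerate}
\item\label{item:AC_plain} $L(V_\delta)$ contains an embedding
$V_\eps\to V_\delta$ iff
$L(V_\delta)\sats\AC+\text{``}\cof(\delta)=\om\text{''}$.
\item\label{item:AC_predicate} There are an embedding $k:V_\eps\to V_\delta$ and
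$B\sub V_\eps$ with $k\in L(V_\delta,k^+(B))$ iff $\cof(\delta)=\om$.
\end{enumerate}
\end{tm}
\begin{proof}
Given any embedding $j:V_\eps\to V_\delta$, we find a wellorder
$w\in L(V_\delta,j)$ of $V_\eps$ such that $j^+(w)$ wellorders $V_\delta$. Call a
wellorder \emph{ranked} if sets of smaller rank come earlier in it. If
$\eps<\delta$, any ranked wellorder $w$ of $V_\eps$ will do, since
$w\in V_\delta$. If $\eps=\delta$, then $\delta=\kappa_\om(j)$ by Kunen's theorem.
Let $w_0$ be a ranked wellorder of $V_{\kappa_0}$ and $w_{n+1}=j(w_n)$. Each
$w_{n+1}$ end-extends $w_n$, so $w=\bigcup_n w_n$ wellorders $V_\delta$, and
$j^+(w)=w$.

Part \ref{item:AC_plain}: If $j\in L(V_\delta)$, then $j^+(w)\in L(V_\delta)$. So
$\AC$ holds there, and $\delta$ has cofinality $\om$ there by Corollary
\ref{cor:cof}. The converse is Lemma \ref{lem:tree} with $B=\emptyset$.

Part \ref{item:AC_predicate}: The forward direction follows from Theorem
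\ref{tm:main}. Suppose $\cof(\delta)=\om$, and fix $j$ and $w$ as above. Let
$c\sub\eps$ be cofinal of ordertype $\om$, taking $c=\{\kappa_n\mid n<\om\}$ if
$\eps=\delta$. Put $B=(\{0\}\times w)\cup(\{1\}\times c)$ and
$M=L(V_\delta,j^+(B))$. Then $M\sats\AC+\text{``}\cof(\delta)=\om\text{''}$. Also
$B\in M$: if $\eps<\delta$ then $B\in V_\delta$, and otherwise $j^+(w)=w$ and
$j^+(c)=c\setminus\{\kappa_0\}$. Now apply Lemma \ref{lem:tree}.
\end{proof}

\begin{cor}
If $\ZFC+I_3$ is consistent, then so is $\ZFC+$``there is an embedding
$V_\eps\to V_\delta$ in $L(V_\delta)$, for some $\eps<\delta$''.
\end{cor}
\begin{proof}
By Corazza \cite{corazza} (see \cite[Fact 7.7]{extenders}), we may assume that
there is a non-trivial elementary $j:V_\lambda\to V_\lambda$ with
$V_\lambda\sats\ZFC+V{=}\HOD$. Let $\eps$ be the least ordinal above $\kappa_0$
such that $V_\eps$ satisfies this theory. As $\kappa_1$ is inaccessible and
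$V_{\kappa_1}\preccurlyeq V_\lambda$, we have $\eps<\kappa_1$. Then
$\delta=j(\eps)$ is the least such ordinal above $\kappa_1$. Let $\delta_n$ be
least above $\kappa_1$ with $V_{\delta_n}\preccurlyeq_n V_\delta$. By reflection
and the minimality of $\delta$, the $\delta_n$ are cofinal in $\delta$. Thus
$L(V_\delta)\sats\AC+\text{``}\cof(\delta)=\om\text{''}$. Likewise
$\cof(\eps)=\om$, so $j\rest V_\eps:V_\eps\to V_\delta$ is $\in$-cofinal, and
Theorem \ref{tm:AC} applies.
\end{proof}

\section{Admissible $L_\theta(V_\delta)$ and the critical sequence}
\label{sec:admissible}

We return to $\ZF$. Write $L_\eta$ for $L_\eta(V_\delta)$, and let $\theta>0$ be
least such that $L_\theta$ is admissible. We need two standard facts; see
\cite{barwise} or \cite[Facts 7.4, 7.5]{extenders}.

\begin{fact}\label{fact:admissible}
\inZF Every element of $L_\theta$ is $\Sigma_1$-definable in $L_\theta$ from
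$V_\delta$ and an element of $V_\delta$. If $U\sats\ZF$ and $V_\delta\in\wfp(U)$,
then $L_\theta\sub\wfp(U)$.
\end{fact}

The proof below writes $j$ as a countable union of sets which remain definable in
its ultrapower, even though that ultrapower is illfounded. It then adapts Woodin's
stationary partition proof of Kunen's theorem (see \cite[\S23]{kanamori}). For
related restrictions on wellorderability, see \cite{even}.

\begin{tm}\label{tm:Sigma_2}
\inZF Let $j:V_\delta\to V_\delta$ be an embedding which is $\Sigma_2$-definable
from parameters over $L_\theta$. Then $\delta=\kappa_\om(j)$.
\end{tm}
\begin{proof}
We may assume $V=L(V_\delta)$. By Corollary \ref{cor:cof}, there is a sequence
$\langle\delta_m\rangle_{m<\om}$ cofinal in $\delta$. Fix a $\Pi_1$ formula $\pi$
and $q\in L_\theta$ such that
\[ j(s)=t\iff L_\theta\sats\exists y\,\pi(s,t,y,q). \]
Fix $x\in V_\delta$ such that $\langle\delta_m\rangle_{m<\om}\in\OD_x$ and $q$ is
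$\Sigma_1$-definable in $L_\theta$ from $V_\delta$ and $x$. Call an element of
$V_\delta$ \emph{simple} iff it is definable in some $L_\eta$, with $\eta<\theta$,
from $V_\delta$, $x$ and ordinals.

Put $j_0=j$ and $j_{n+1}=j^+(j_n)$. Then $j_n:V_\delta\to V_\delta$ is an
embedding with critical point $\kappa_n$.

\begin{clm}\label{clm:union}
Each $j_n$ is the union of an $\OD_x$ $\om$-sequence of simple sets.
\end{clm}
\begin{proof}
By Fact \ref{fact:admissible}, there is a $\Sigma_1$ formula $\sigma(y,z)$, with
parameter $V_\delta$, such that each $y\in L_\theta$ is the unique solution of
$\sigma(\cdot,z)$ for some $z\in V_\delta$. Let $X_m$ be the set of all
$(s,t)\in V_{\delta_m}\times V_{\delta_m}$ such that for some $z\in V_{\delta_m}$,
\[ L_\theta\sats\exists y\,\sigma(y,z)\ \wedge\
\neg\exists y\,[\sigma(y,z)\wedge\neg\pi(s,t,y,q)]. \]
Then $j=\bigcup_m X_m$ and $\langle X_m\rangle_{m<\om}\in\OD_x$. The two
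$\Sigma_1$ relations displayed, restricted to $V_{\delta_m}$, are elements of
$V_\delta$. By admissibility, all their true instances are witnessed in a single
$L_\eta$ with $\eta<\theta$. So $X_m$ is simple.

If $s$ is simple then so is $j(s)$, since $j(s)=X_m(s)$ for some $m$. As $j^+$
commutes with countable unions, $j_n=\bigcup_m j^n(X_m)$, where $j^n$ is the
$n$-fold composition of $j$. This proves the claim.
\end{proof}

The next claim is from \cite[\S5]{periodicity}; we recall the argument.

\begin{clm}\label{clm:fixed}
Every $\alpha<\delta$ is fixed by some $j_n$.
\end{clm}
\begin{proof}
Let $A_n$ be the set of ordinals moved by $j_n$, and
$A=\bigcap_m\bigcup_{n\geq m}A_n$. Then $j^+(A_n)=A_{n+1}$, so $j^+(A)=A$. If
$A\neq\emptyset$, then $j$ fixes $\min(A)$, and by induction so does every $j_n$,
which is absurd.
\end{proof}

Suppose that $\kappa_\om(j)<\delta$. Fix $\alpha\in(\kappa_\om(j),\delta)$ with
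$x\in V_\alpha$. By the claims, there is $k=j_n$ with $k(\alpha)=\alpha$, and
$k=\bigcup_m Y_m$ for an $\OD_x$ sequence of simple sets $Y_m$. Let
$\kappa=\crit(k)$, so $\kappa<\alpha$. By Lemma \ref{lem:cof}, $k$ is stable. Let
$i:V\to U$ be the ultrapower map given by Lemma \ref{lem:ultraproduct} for $k$.
Thus $k\sub i$, and $L_\theta\sub\wfp(U)$ by Fact \ref{fact:admissible}. In
particular, $U$ computes correctly the lengths of prewellorders in $V_\delta$, and
\begin{equation}\label{eqn:lengths}
i(\lh(R))=\lh(k(R))\quad\text{for every prewellorder }R\in V_\delta.
\end{equation}

Let $D=V_\alpha^{<\om}$, so $i(D)=D$. Let $\Oo=\bigcup_{z\in D}\OD_z$, and let
$\Oo^U$ be the class with the same definition in $U$. Then $k$ and
$\langle Y_m\rangle_{m<\om}$ belong to $\Oo$. Each single $Y_m$, being simple,
belongs to $\Oo^U$. Let $P$ be the set of prewellorders in $\Oo$ with field
contained in $D$, and let
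\[ \mu=\{\lh(R)\mid R\in P\}. \]
This is a limit ordinal above $\alpha$.

\begin{clm}\label{clm:regular}
For $\gamma<\mu$, no map $D\times\gamma\to\mu$ in $\Oo$ is cofinal.
\end{clm}
\begin{proof}
If $0<\xi<\mu$, there is a surjection $D\to\xi$ in $\Oo$. Treating its parameter
as a further argument, we get one in $\OD$; let $e_\xi$ be the least such. Using
$e_\gamma$, a counterexample would give a cofinal $f:D\to\mu\setminus\{0\}$ in
$\Oo$. Then $(z,w)\mapsto e_{f(z)}(w)$ maps $D\times D$ onto $\mu$, and yields a
member of $P$ of length $\mu$.
\end{proof}

\begin{clm}\label{clm:mu_fixed}
$i(\mu)=\mu$.
\end{clm}
\begin{proof}
For $z\in D$ let $<_z$ be the canonical wellorder of $P\cap\OD_z$. The family
$\langle<_z\rangle_{z\in D}$ is in $\OD\cap V_\delta$. Its image under $k$ is an
$\OD_x$ family of wellorders, indexed by $D$, whose fields cover $k(P)$. Hence
$k(P)\sub\Oo$, and so $k(P)\sub P$. Therefore
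$i(\mu)=\{\lh(R)\mid R\in k(P)\}\leq\mu$. The reverse inequality holds because $i$
preserves order.
\end{proof}

By Claim \ref{clm:regular}, $\mu$ is regular in $\HOD$. Working in $\HOD$,
partition the set $S$ of ordinals below $\mu$ of cofinality $\om$ into stationary
sets $\langle S_\xi\rangle_{\xi<\kappa}$.

Every club $C\sub\mu$ in $\Oo$ contains an $\OD$ club. Indeed, $C$ occurs in an
$\OD$ family of clubs $\langle C_z\rangle_{z\in D}$. By Claim \ref{clm:regular},
the $\OD$ function
\[ \gamma\mapsto\sup_{z\in D}\min(C_z\setminus(\gamma+1)) \]
maps $\mu$ into $\mu$, and its non-zero closure points lie in every $C_z$. So each
$S_\xi$ meets every club in $\Oo$. Write
\[ i(\langle S_\xi\rangle_{\xi<\kappa})=\langle T_\xi\rangle_{\xi<k(\kappa)}. \]
By elementarity and Claim \ref{clm:mu_fixed}, $T_\kappa$ meets every club subset
of $\mu$ in $\Oo^U$.

Let $F=\{\gamma<\mu\mid i(\gamma)=\gamma\}$. By (\ref{eqn:lengths}),
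$i\rest\mu\in\Oo$. Also, $i$ is continuous at ordinals of cofinality $\om$. So for
$\gamma<\mu$, the ordinal $\sup_n i^n(\gamma)$ is below $\mu$ by Claim
\ref{clm:regular}, and lies in $F$. Thus $F$ is unbounded in $\mu$.

Let $Z_m$ be the set of all $\gamma<\mu$ such that $Y_m$ contains a pair $(R,R')$
of prewellorders which both have length $\gamma$. Then $Z_m\in\Oo^U$,
$\langle Z_m\rangle_{m<\om}\in\Oo$, and $F=\bigcup_m Z_m$ by (\ref{eqn:lengths}).
By Claim \ref{clm:regular}, some $Z_m$ is unbounded in $\mu$, and its limit points
form a club. This club belongs to $\Oo^U$, so it contains some
$\gamma\in T_\kappa$.

Since $\gamma\in i(S)$, it has cofinality $\om$ in $U$, and hence in $V$. As
$\gamma$ is a limit of fixed points, $i(\gamma)=\gamma$. So $\gamma\in S$, say
$\gamma\in S_\xi$ with $\xi<\kappa$. But then $\gamma\in i(S_\xi)=T_\xi$, whereas
$T_\xi\cap T_\kappa=\emptyset$. This is a contradiction.
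\end{proof}

\begin{rem}
It remains open whether an embedding $j:V_\delta\to V_\delta$ with
$\kappa_\om(j)<\delta$ can belong to $L(V_\delta)$. Such a $j$ could be neither
wellfounded nor $\Sigma_2$-definable from parameters over $L_\theta$. The
obstacle to extending the last proof is that $U$ is illfounded, so sets which
first become ordinal definable high up in $L(V_\delta)$ need not be ordinal
definable in $U$.
\end{rem}

\end{document}
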